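\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ntn}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gt}{\Gg_{\mathrm{tight}}(\Ss_{G,E})}
\newcommand{\OAB}{\Oo_{A,B}^{\mathrm{alg}}(R)}
\newcommand{\espan}{\operatorname{span}}

\title[Exel--Pardo algebras are Steinberg algebras]
{A short proof that Exel--Pardo algebras are Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

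\begin{document}

\begin{abstract}
We give an elementary proof that the Exel--Pardo $^*$-algebra of a
self-similar action on a row-finite graph without sources is the Steinberg
algebra of its groupoid of germs, whether or not that groupoid is Hausdorff.
Injectivity is read off from the Cuntz--Krieger relation and the definition
of a germ. This proves the isomorphism theorems of Hazrat, Pask, Sierakowski
and Sims by a single argument, and the same two lemmas give their Graded
Uniqueness Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Exel and Pardo \cite{EP} showed that the $C^*$-algebras of Katsura
\cite{Kat} and of Nekrashevych \cite{Nek} both come from self-similar actions
of a group $G$ on a graph $E$. Algebraic counterparts over a ring $R$ were
defined by Clark, Exel and Pardo \cite{CEP} for finite graphs, and by Hazrat,
Pask, Sierakowski and Sims \cite{HPSS} for row-finite graphs without sources.
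The algebra $L_R(G,E)$ of \cite{HPSS} is given by generators and relations,
and there is a canonical homomorphism $\pi_{G,E}$ from it to the Steinberg
algebra of the tight groupoid of an inverse semigroup $\Ss_{G,E}$. The main
results of \cite{HPSS} are a Graded Uniqueness Theorem (Theorem~A), and the
bijectivity of $\pi_{G,E}$ for Hausdorff groupoids (Theorem~B) and for Katsura
algebras of finite matrices (Theorem~C). There, Theorem~B rests on the
universal property of Hausdorff Steinberg algebras, while Theorem~C rests on
Theorem~A and a study of strongly fixed paths.

Other proofs have appeared since. Larki \cite[Section~5]{Lar} deduces the
isomorphism from graded uniqueness for pseudo free actions, a condition
stronger than Hausdorffness. Work of Steinberg and Szak\'acs shows that
Hausdorffness can be dropped altogether. That route, summarised in
\cite[Section~2.2]{AS}, has three stages. The contracted algebra of
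$\Ss_{G,E}$ is identified with the Steinberg algebra of its universal
groupoid \cite{Ste}. The kernel of restriction to the tight groupoid is
identified with the tight ideal, which is defined using finite covers of
idempotents \cite[Proposition~2.13 and Corollary~2.14]{SS1}. Finally the tight
ideal is shown to be generated by the Cuntz--Krieger relations; see
\cite[Proposition~5.1]{SS2} and \cite[Section~4]{Aak}. Corti\~nas
\cite[Section~4]{Cor} proves the isomorphism for twisted Exel--Pardo algebras,
also by presenting both sides as quotients of a semigroup algebra. Meyer,
Rodatz and Yusof \cite{MRY} obtain a general theorem of this kind for diagrams
of groupoid correspondences.

In this note we check directly that $\pi_{G,E}$ is injective. If
$\pi_{G,E}(a)$ vanishes at every germ over an infinite path $x$, then $a$ is
annihilated by a long prefix of $x$, because its terms cancel germ by germ.
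On the other hand, if $a\neq0$ then the Cuntz--Krieger relation lets us choose,
one edge at a time, an infinite path none of whose prefixes annihilates $a$.
The argument needs no uniqueness theorem, no universal property of Steinberg
algebras, and none of the three stages above. The second observation is
known: it is one direction of the description of the Cuntz--Krieger ideal in
\cite[Proposition~5.1]{SS2} and \cite[Section~4]{Aak}. Our contribution is to
connect it straight to the germs. The statements below are therefore not new;
what we offer is the shorter proof.

Section~\ref{sec.one} contains the definitions and two lemmas. In
Section~\ref{sec.two} we use them to recover \cite[Theorem~A]{HPSS}, which is
not needed afterwards.

\begin{thma}[Graded Uniqueness]
Take $(G,E,\varphi)$ and $R$ as in Notation~\ref{note}. A graded
$^*$-homomorphism $\rho$ from $L_R(G,E)$ to a $\ZZ$-graded $^*$-algebra is
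injective provided that it is injective on
$\espan_R\{p_{v,g}:v\in E^0,\ g\in G\}$.
\end{thma}

Section~\ref{sec.three} proves the main result. It contains
\cite[Theorem~B]{HPSS} and the non-Hausdorff result
\cite[Theorem~4.2]{HPSS}.

\begin{thmb}[The Steinberg algebra model]
Take $(G,E,\varphi)$ and $R$ as in Notation~\ref{note}. Then the map
\[
\pi_{G,E}\colon L_R(G,E)\to A_R(\Gt)
\]
of Proposition~\ref{prop.pi} is a $^*$-isomorphism.
\end{thmb}

In Section~\ref{sec.four} a change of generators gives
\cite[Theorem~C]{HPSS}, for infinite as well as finite matrices.

\begin{thmc}[Katsura $^*$-algebras]
Let $R$ be a unital commutative $^*$-ring and $N\in\NN\cup\{\infty\}$. Let
$A,B$ be row-finite $N\times N$ integer matrices, where $A$ is nonnegative and
has no zero row, and let $(\ZZ,E,\varphi)$ be their Katsura triple. Then
\[
\OAB\cong L_R(\ZZ,E)\cong A_R(\Gg_{\mathrm{tight}}(\Ss_{\ZZ,E})).
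\]
\end{thmc}

The only results we quote are the basic facts that go into constructing
$\Ss_{G,E}$, its groupoid of germs and the Steinberg algebra. They are stated
alongside the definitions.

\section{Exel--Pardo $^*$-algebras}\label{sec.one}

\begin{ntn}\label{note}
Throughout, $R$ is a unital commutative $^*$-ring, and $E=(E^0,E^1,r,s)$ is a
countable directed graph in which $vE^1:=r^{-1}(v)$ is finite and nonempty for
every vertex $v$. A countable group $G$, with identity $1$, acts on $E$ by
graph automorphisms, and $\varphi\colon G\times E^1\to G$ satisfies
\[
\varphi(gh,e)=\varphi(g,h\cdot e)\varphi(h,e)
\quad\text{and}\quad \varphi(g,e)\cdot v=g\cdot v
\]
for all $g,h\in G$, $e\in E^1$ and $v\in E^0$.
\end{ntn}

Paths are sequences of edges $e_1e_2\cdots$ with $s(e_i)=r(e_{i+1})$, and
vertices count as paths of length $0$. We write $E^*$ and $E^\infty$ for the
sets of finite and of infinite paths. The rules $\varphi(g,v)=g$ and
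\[
g\cdot(e\mu)=(g\cdot e)(\varphi(g,e)\cdot\mu),\qquad
\varphi(g,e\mu)=\varphi(\varphi(g,e),\mu)
\]
extend the action and $\varphi$ to $E^*$. The extended action preserves
length and commutes with $r$ and $s$, and both identities of
Notation~\ref{note} hold with paths in place of edges
\cite[Proposition~2.4]{EP}.

\begin{defn}[{\cite[Definition~1.5]{HPSS}}]\label{def.L}
The \emph{Exel--Pardo $^*$-algebra} $L_R(G,E)$ is the universal $^*$-algebra
over $R$ with generators $p_{v,g}$ and $s_{e,g}$, for $v\in E^0$, $e\in E^1$
and $g\in G$, and the following relations, in which $p_v:=p_{v,1}$ and
$s_e:=s_{e,1}$.
\begin{enumerate}[label=(\alph*)]
\item The $p_v$ are mutually orthogonal projections, the $s_e$ are partial
isometries, $s_e^*s_f=\delta_{e,f}\,p_{s(e)}$, and
$p_v=\sum_{e\in vE^1}s_es_e^*$.
\item $p_{v,g}^*=p_{g^{-1}\cdot v,\,g^{-1}}$.
\item $p_{v,g}\,p_{w,h}=\delta_{v,g\cdot w}\,p_{v,gh}$.
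\item $p_{v,g}\,s_{e,h}=\delta_{v,g\cdot r(e)}\,s_{g\cdot e,\,\varphi(g,e)h}$.
\item $s_{e,g}\,p_{v,h}=\delta_{s(e),g\cdot v}\,s_{e,gh}$.
\end{enumerate}
\end{defn}

Put $s_v:=p_v$ and $s_{e_1\cdots e_n}:=s_{e_1}\cdots s_{e_n}$, and let
$p_\gamma:=s_\gamma s_\gamma^*$ for $\gamma\in E^*$. By (d) and (e) we have
$s_e=p_{r(e)}s_ep_{s(e)}$. So (a) gives the Cuntz--Krieger relation
\begin{equation}\label{eq.CK}
p_\gamma=\sum_{e\in s(\gamma)E^1}p_{\gamma e}
\end{equation}
and, whenever $|\gamma|\geq|\beta|$,
\begin{equation}\label{eq.orth}
s_\beta^*s_\gamma=
\begin{cases}
s_\lambda&\text{if }\gamma=\beta\lambda,\\
0&\text{if $\beta$ is not a prefix of $\gamma$.}
\end{cases}
\end{equation}

\begin{defn}[{\cite[Section~4]{EP}}]
The inverse semigroup $\Ss_{G,E}$ consists of a zero element and the triples
$(\alpha,g,\beta)\in E^*\times G\times E^*$ with $s(\alpha)=g\cdot s(\beta)$.
Its involution is $(\alpha,g,\beta)^*=(\beta,g^{-1},\alpha)$. For
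$|\gamma|\geq|\beta|$ its product is
\begin{equation}\label{eq.prod}
(\alpha,g,\beta)(\gamma,h,\mu)=
\begin{cases}
(\alpha(g\cdot\lambda),\,\varphi(g,\lambda)h,\,\mu)
 &\text{if }\gamma=\beta\lambda,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and the remaining products are determined by $(\sigma\tau)^*=\tau^*\sigma^*$.
\end{defn}

We abbreviate $\varepsilon_\gamma:=(\gamma,1,\gamma)$ and
$\langle\alpha,g\rangle:=(\alpha,g,g^{-1}\cdot s(\alpha))$. In $L_R(G,E)$ set
\[
t_{(\alpha,g,\beta)}:=s_\alpha\,p_{s(\alpha),g}\,s_\beta^*
\quad\text{and}\quad t_0:=0.
\]
Then $t_{\varepsilon_\gamma}=p_\gamma$, $t_{\langle v,g\rangle}=p_{v,g}$ and
$t_{\langle e,g\rangle}=s_{e,g}$ by (c) and (e). The first lemma is the usual
spanning computation; compare \cite{EP,HPSS,Cor}.

\begin{lemma}\label{lem.span}
We have $t_\sigma t_\tau=t_{\sigma\tau}$ for all $\sigma,\tau\in\Ss_{G,E}$,
and the $t_\sigma$ span $L_R(G,E)$ over $R$.
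\end{lemma}

\begin{proof}
Relation (b) gives $t_\sigma^*=t_{\sigma^*}$. Taking adjoints if necessary, we
may therefore assume that $\sigma=(\alpha,g,\beta)$ and $\tau=(\gamma,h,\mu)$
with $|\gamma|\geq|\beta|$. By \eqref{eq.orth} both $t_\sigma t_\tau$ and
$t_{\sigma\tau}$ vanish unless $\gamma=\beta\lambda$ for some $\lambda$. The
identity
\[
p_{g\cdot r(\lambda),g}\,s_\lambda
=s_{g\cdot\lambda}\,p_{g\cdot s(\lambda),\varphi(g,\lambda)}
\]
holds for vertices by (c), for edges by (d) and (e), and hence for all paths
by induction. Together with \eqref{eq.orth} and (c), it gives
\[
t_\sigma t_\tau
=s_\alpha\,p_{g\cdot r(\lambda),g}\,s_\lambda\,p_{s(\lambda),h}\,s_\mu^*
=s_{\alpha(g\cdot\lambda)}\,p_{g\cdot s(\lambda),\varphi(g,\lambda)h}\,s_\mu^*
=t_{\sigma\tau}.
\]
So the span of the $t_\sigma$ is a $^*$-subalgebra containing the generators.
\end{proof}

The second lemma is the observation from \cite{SS2,Aak} mentioned in the
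introduction. Its inductive step is also familiar from the Reduction Theorem
for Leavitt path algebras \cite[Theorem~2.2.11]{AAS}.

\begin{lemma}\label{lem.path}
For each nonzero $a\in L_R(G,E)$ there is $x\in E^\infty$ such that
$ap_\gamma\neq0$ for every prefix $\gamma$ of $x$.
\end{lemma}

\begin{proof}
Since $t_{(\alpha,g,\beta)}p_v=\delta_{v,r(\beta)}t_{(\alpha,g,\beta)}$,
Lemma~\ref{lem.span} shows that $a=\sum_v ap_v$, with finitely many nonzero
terms. So $ap_v\neq0$ for some vertex $v$. Whenever $ap_\gamma\neq0$, equation
\eqref{eq.CK} provides an edge $e$ with $ap_{\gamma e}\neq0$. Starting from
$v$ and repeating this step produces $x$.
\end{proof}

\section{Proof of Theorem~A}\label{sec.two}

Give $p_{v,g}$ and $p_{v,g}^*$ degree $0$, and give $s_{e,g}$ and $s_{e,g}^*$
degrees $1$ and $-1$. The relations are homogeneous, so this defines a
$\ZZ$-grading of $L_R(G,E)$, in which $t_{(\alpha,g,\beta)}$ has degree
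$|\alpha|-|\beta|$. As in \cite{HPSS}, we compress a homogeneous element by
two paths.

\begin{proof}[Proof of Theorem~A]
Suppose that $\ker\rho\neq0$. Being a graded ideal, $\ker\rho$ contains a
nonzero element $a$ that is homogeneous, say of degree $d$. Write $a$ as a
linear combination of elements $t_{(\alpha,g,\beta)}$ with
$|\alpha|-|\beta|=d$. By Lemma~\ref{lem.path} there is a path $\gamma$, at
least as long as each of these $\beta$, with $as_\gamma\neq0$. Since
$s_\gamma=t_{\langle\gamma,1\rangle}$, Lemma~\ref{lem.span} and
\eqref{eq.prod} give
\[
as_\gamma=\sum_\mu s_\mu b_\mu,\qquad
b_\mu\in\espan_R\{p_{s(\mu),g}:g\in G\},
\]
where $\mu$ runs over finitely many distinct paths of length $|\gamma|+d$.
Some $b_\mu$ is nonzero. But $b_\mu=s_\mu^*as_\gamma\in\ker\rho$ by
\eqref{eq.orth}, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~B}\label{sec.three}

The cylinders $Z(\beta):=\{x\in E^\infty:\beta\text{ is a prefix of }x\}$ form
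a basis of compact open sets for $E^\infty$. An element
$\sigma=(\alpha,g,\beta)$ of $\Ss_{G,E}$ acts on the domain
$D_\sigma:=Z(\beta)$ by $\beta y\mapsto\alpha(g\cdot y)$, where $g\cdot y$ is
computed prefix by prefix. We put $D_0:=\emptyset$.

\begin{defn}[{\cite[Section~4]{Exe}, \cite[Definition~3.5]{HPSS}}]
The groupoid $\Gg:=\Gt$ is the groupoid of germs of this action. Its elements
are the classes $[\sigma,x]$ with $x\in D_\sigma$, where
\begin{equation}\label{eq.germ}
[\sigma,x]=[\tau,y]\iff x=y\text{ and }
\sigma\varepsilon_\gamma=\tau\varepsilon_\gamma
\text{ for some prefix $\gamma$ of $x$.}
\end{equation}
The unit $[\varepsilon_\gamma,x]$ is identified with $x$, and the source of
$[\sigma,x]$ is $x$.
\end{defn}

The sets $\Theta_\sigma:=\{[\sigma,x]:x\in D_\sigma\}$ are compact open
bisections which form a basis for the topology of $\Gg$, and they satisfy
$\Theta_\sigma\Theta_\tau=\Theta_{\sigma\tau}$ and
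$\Theta_\sigma^{-1}=\Theta_{\sigma^*}$; see
\cite[Section~4 and Proposition~7.4]{Exe}. The \emph{Steinberg algebra}
$A_R(\Gg)$ is the $R$-span, among the functions $\Gg\to R$, of the indicator
functions $1_U$ of compact open bisections. Its product and involution satisfy
$1_U1_V=1_{UV}$ and $1_U^*=1_{U^{-1}}$ \cite[Section~4]{Ste}. Hence the
functions $T_\sigma:=1_{\Theta_\sigma}$ satisfy
\[
T_\sigma T_\tau=T_{\sigma\tau},\qquad T_\sigma^*=T_{\sigma^*},\qquad T_0=0.
\]

We first construct the map of \cite[Proposition~3.7]{HPSS}. The argument for
its surjectivity is that of \cite[Lemma~3.9(1)]{HPSS}.

\begin{prop}\label{prop.pi}
There is a surjective $^*$-homomorphism $\pi_{G,E}$ from $L_R(G,E)$ to
$A_R(\Gg)$ with $\pi_{G,E}(t_\sigma)=T_\sigma$ for all $\sigma\in\Ss_{G,E}$.
\end{prop}

\begin{proof}
We check that $T_{\langle v,g\rangle}$ and $T_{\langle e,g\rangle}$ satisfy
the relations of Definition~\ref{def.L}. By \eqref{eq.prod},
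\begin{equation}\label{eq.angle}
\langle\alpha,g\rangle\langle\lambda,h\rangle
=\langle\alpha(g\cdot\lambda),\varphi(g,\lambda)h\rangle
\quad\text{if }s(\alpha)=g\cdot r(\lambda),
\end{equation}
and the product is $0$ otherwise. The cases with $|\alpha|+|\lambda|\leq1$
give (c), (d) and (e). Relation (b) holds because
$\langle v,g\rangle^*=\langle g^{-1}\cdot v,g^{-1}\rangle$. For (a), the
$T_{\langle v,1\rangle}$ are mutually orthogonal projections by (b) and (c),
and every $T_\sigma$ is a partial isometry. The product
$\langle e,1\rangle^*\langle f,1\rangle$ is $\langle s(e),1\rangle$ if $e=f$
and is $0$ otherwise. Finally
$\langle e,1\rangle\langle e,1\rangle^*=\varepsilon_e$, so the last relation
in (a) says that $Z(v)=\bigsqcup_{e\in vE^1}Z(e)$.

This defines $\pi_{G,E}$. It sends $s_\alpha p_{s(\alpha),g}$ to
$T_{\langle\alpha,g\rangle}$ by \eqref{eq.angle}. Since
$(\alpha,g,\beta)=\langle\alpha,g\rangle\langle\beta,1\rangle^*$, it sends
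each $t_\sigma$ to $T_\sigma$.

A compact open bisection $U$ is a finite union of sets $\Theta_\sigma$. Any
two of these are nested or disjoint, because this is true of their sources and
the source map is injective on $U$. The maximal ones therefore partition $U$,
and $1_U$ is a sum of functions $T_\sigma$. So $\pi_{G,E}$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~B]
It remains to prove injectivity. Suppose that $\pi_{G,E}(a)=0$, and write
$a=\sum_{\sigma\in F}c_\sigma t_\sigma$ with
$F\subseteq\Ss_{G,E}\setminus\{0\}$ finite and $c_\sigma\in R$. By
Lemma~\ref{lem.path}, it is enough to show that every $x\in E^\infty$ has a
prefix $\gamma$ with $ap_\gamma=0$.

Fix $x$ and let $F_x:=\{\sigma\in F:x\in D_\sigma\}$. Every sufficiently long
prefix $\gamma$ of $x$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $\sigma\varepsilon_\gamma=0$ for all $\sigma\in F\setminus F_x$, and
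\item $\sigma\varepsilon_\gamma=\tau\varepsilon_\gamma$ for all
$\sigma,\tau\in F_x$ with $[\sigma,x]=[\tau,x]$.
\end{enumerate}
Indeed, there are finitely many equations here. For $\sigma=(\alpha,g,\beta)$
the equation in (i) holds once $|\gamma|\geq|\beta|$, by \eqref{eq.prod}. Each
equation in (ii) holds for some prefix by \eqref{eq.germ}, and then for all
longer ones because
$\varepsilon_\gamma\varepsilon_{\gamma\lambda}=\varepsilon_{\gamma\lambda}$.

For such a $\gamma$, Lemma~\ref{lem.span} and (i) give
\[
ap_\gamma=\sum_{\sigma\in F_x}c_\sigma\,t_{\sigma\varepsilon_\gamma}.
\]
Group these terms according to the germ $z=[\sigma,x]$. By (ii), the element
$t_{\sigma\varepsilon_\gamma}$ is the same throughout each group. The
coefficients in the group add up to
\[
\sum_{\sigma\in F_x,\ [\sigma,x]=z}c_\sigma
=\sum_{\sigma\in F}c_\sigma1_{\Theta_\sigma}(z)=\pi_{G,E}(a)(z)=0.
\]
Hence $ap_\gamma=0$.
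\end{proof}

\begin{remark}
When $\Gg$ is not Hausdorff, an intersection $\Theta_\sigma\cap\Theta_\tau$
need not be compact, so one cannot always refine finitely many $\Theta_\sigma$
into disjoint compact open bisections. The proof avoids this obstacle because
it compares germs over only one path at a time.
\end{remark}

\section{Proof of Theorem~C}\label{sec.four}

Let $A$ and $B$ be as in Theorem~C. Their \emph{Katsura triple}
$(\ZZ,E,\varphi)$ is defined as follows \cite[Section~18]{EP}. The vertices
of $E$ are the row indices, and the edges with range $i$ and source $j$ are
$e_{ijn}$ for $0\leq n<A_{ij}$. The group $\ZZ$ fixes the vertices, and
\[
m\cdot e_{ijn}=e_{ijn'},\qquad\varphi(m,e_{ijn})=k,
\]
where $mB_{ij}+n=kA_{ij}+n'$ with $0\leq n'<A_{ij}$.

\begin{defn}[{\cite[Definitions~1.10 and~1.11]{HPSS}}]
The algebra $\OAB$ is the universal $^*$-algebra over $R$ with generators
$q_i$, $u_i$ and $s_{ijn}$, for $A_{ij}>0$ and $n\in\ZZ$, and the following
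relations.\footnote{In \cite{HPSS} the identity $u=uu^*u$ is not listed in
the definition of a partial unitary, and the case $j\neq j'$ of (K4) is
printed with $n'=n$. The relations as stated here are automatic in the
$C^*$-algebra, and are necessary for the map constructed in
\cite[Proposition~1.13]{HPSS} to exist, so we take them to be the intended
ones.}
\begin{enumerate}[label=(K\arabic*)]
\item The $q_i$ are mutually orthogonal projections, and $u_i$ is a partial
isometry with $u_i^*u_i=u_iu_i^*=q_i$.
\item $u_is_{ijn}=s_{ij(n+B_{ij})}$ and $s_{ijn}u_j=s_{ij(n+A_{ij})}$.
\item The $s_{ijn}$ are partial isometries with $s_{ijn}^*s_{ijn}=q_j$, and
$q_i=\sum_j\sum_{n=1}^{A_{ij}}s_{ijn}s_{ijn}^*$.
\item $s_{ijn}^*s_{ij'n'}=0$ if $j\neq j'$, or if $j=j'$ and
$1\leq n<n'\leq A_{ij}$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~C]
The second isomorphism is Theorem~B. For the first we use the change of
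generators from \cite[Proposition~1.13]{HPSS}:
\[
p_{i,m}=u_i^m,\qquad s_{e_{ijn},k}=s_{ij(n+kA_{ij})}
\qquad(m,k\in\ZZ,\ 0\leq n<A_{ij}),
\]
where $u_i^0:=q_i$ and $u_i^{-m}:=(u_i^*)^m$ for $m>0$. The second formula is
just a relabelling. We show that under this change (a)--(e) are equivalent to
(K1)--(K4), so that the two algebras have the same universal property.

Relations (b) and (c) read $p_{i,m}^*=p_{i,-m}$ and
$p_{i,m}p_{j,k}=\delta_{i,j}\,p_{i,m+k}$. They hold exactly when
$q_i=p_{i,0}$ and $u_i=p_{i,1}$ satisfy (K1) and $p_{i,m}=u_i^m$ for all $m$.

Given this, (d) and (e) say that for all vertices $l$ and all $m,n\in\ZZ$,
\begin{equation}\label{eq.kat}
u_l^ms_{ijn}=\delta_{l,i}\,s_{ij(n+mB_{ij})},\qquad
s_{ijn}u_l^m=\delta_{l,j}\,s_{ij(n+mA_{ij})}.
\end{equation}
These equations include (K2). Conversely, (K2) gives
\[
u_is_{ij(n-B_{ij})}=s_{ijn}=s_{ij(n-A_{ij})}u_j.
\]
Hence $q_is_{ijn}=s_{ijn}=s_{ijn}q_j$, which proves \eqref{eq.kat} when $m=0$
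and when the Kronecker delta vanishes. Multiplying the first equality in the
last display on the left by $u_i^*$, and the second on the right by $u_j^*$,
gives the case $m=-1$. Iterating the cases $m=\pm1$ gives the rest.

Now assume (K1) and \eqref{eq.kat}. Then $s_{ijn}^*s_{i'j'n'}=0$ for
$i\neq i'$, so (a) amounts to
\[
s_{ijn}^*s_{ij'n'}=\delta_{j,j'}\delta_{n,n'}\,q_j,\qquad
q_i=\sum_{j,n}s_{ijn}s_{ijn}^*,
\]
with $0\leq n<A_{ij}$ and $0\leq n'<A_{ij'}$. Changing $n$ by a multiple of
$A_{ij}$ multiplies $s_{ijn}$ on the right by a power of $u_j$. This leaves
$s_{ijn}s_{ijn}^*$ unchanged, and preserves the relations
$s_{ijn}^*s_{ijn}=q_j$ and $s_{ijn}^*s_{ij'n'}=0$. So the choice of
representatives modulo $A_{ij}$ does not matter, and (a) is equivalent to (K3)
and (K4).
\end{proof}

\end{document}
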